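# Zero-noise spectrum of the Frobenius–Perron operator inside the essential disc

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A map $f$ of the circle $\mathbb T=\mathbb R/\mathbb Z$ transports densities by the Frobenius–Perron operator
$$(L\rho)(y)=\sum_{f(x)=y}\frac{\rho(x)}{|f'(x)|}.$$
Its eigenvalues set the decay rates of correlations, but they change with the function space. Ostruszka and Życzkowski [1] proposed to add noise and keep the eigenvalues that survive when the noise is switched off. For a family of maps of slope $\pm2$ they found numerically that the eigenvalues outside the essential disc $|\lambda|\le1/2$ survive. They left open whether those inside converge, and conjectured that those outside depend only weakly on the shape of the noise.

For piecewise expanding maps without periodic turning points, stability outside the essential disc on the space $BV$ of functions of bounded variation is known from Baladi–Young [3], Blank–Keller [4] and Keller–Liverani [5]. Deeper eigenvalues have been controlled for smooth systems [3,6,7,8]. Resonances are also known for piecewise linear Markov maps [9] and random families of them [10]. Without noise, Butterley, Canestrari and Jain [11] showed that the optimal essential radius of a non-Markov map is governed by the orbits of its singular points. We know of no description of the zero-noise limit inside the $BV$ essential disc for maps with singularities.

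We first prove convergence down to a radius determined by the singular orbits alone, provided they recur slowly. We then study the whole spectrum for the family of [1]. With even noise, the spectrum has a discrete limit exactly when a turning point is periodic. This covers both numerical examples of [1] and answers the question asked there. For almost every parameter the eigenvalues instead gather on the circles of radii $1/2,1/8,1/32,\dots$. At noise width $\sigma$, each circle carries asymptotically $\log_2(1/\sigma)$ of them.

## 2. Model system

For $x\in\mathbb T$, let $|x|$ be its distance to $0$. We consider $X_{n+1}=f(X_n)+\xi_{n+1}$, where the $\xi_n$ are independent with a smooth density $p_\sigma$, $0<\sigma\le1/2$. Throughout we assume
$$|p_\sigma^{(i)}(x)|\le C_i\,\sigma^{-1-i}e^{-c|x|^2/\sigma^2},\qquad i\ge0.\tag{1}$$
Gaussian noise and rescaled bump functions satisfy (1). So does the trigonometric noise $\mathrm{const}\cdot\cos^N\pi x$ of [1,2], with $N$ the least even integer $\ge\sigma^{-2}$. Indeed, its normalizing constant is $O(\sqrt N)$, and one can apply Cauchy's estimate on discs of radius $N^{-1/2}$, using $|\cos\pi(x+iy)|^2=1-\sin^2\pi x+\sinh^2\pi y$.

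Let $Q$ be convolution with $p_\sigma$. The noisy operator $M=QL$ is smoothing and of trace class. Its nonzero eigenvalues are therefore the same on all Sobolev spaces $H^k$, and $\det(1-zM)=\prod(1-z\lambda)$ by Lidskii's theorem. We count them with algebraic multiplicity and put
$$n_\sigma(r)=\#\{\lambda:|\lambda|>r\},\qquad \ell=\log_2(1/\sigma).$$

Suppose that $f$ is $C^\infty$ up to the endpoints on each arc complementary to a finite set $\mathcal C$, and that $|f'|\ge s>1$. Let $V$ be the set of one-sided limits of $f$ at $\mathcal C$. Call $v$ *slowly recurrent* if for every $\eta>0$ there is $c_\eta>0$ with $\operatorname{dist}(f^nv,\mathcal C)\ge c_\eta e^{-\eta n}$ for all $n\ge0$.

**Theorem 1.** *(a) For every $r>0$, $n_\sigma(r)=O(\ell)$.*

*(b) Suppose that every $v\in V$ is slowly recurrent, and put*
$$r_*=\max_{v\in V}\ \limsup_{n\to\infty}|(f^n)'(v)|^{-1/n}.$$
*As $\sigma\to0$, the eigenvalues of $M$ converge in the region $|\lambda|>r_*$, with multiplicities, to a discrete set that does not depend on the noise.*

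The radius in [4,5] is $\lim_n\sup_x|(f^n)'(x)|^{-1/n}$, which is fixed by the least expanding of all orbits. It exceeds $r_*$ whenever some other orbit has a smaller expansion rate than the singular ones.

*Proof.* Let $b_j$ be the mean-zero function with $b_j^{(j+1)}=\delta_0-1$. It is a polynomial away from $0$, and only its $j$-th derivative jumps at $0$, by $1$. Give $H^k$ the norm $(|\int\rho|^2+\|\rho^{(k)}\|_2^2)^{1/2}$.

For $\rho\in H^k$ and $j<k$, let $J_{j,v}\rho$ be the jump of $(L\rho)^{(j)}$ at $v$. It involves only derivatives of $\rho$ of order at most $j$ on $\mathcal C$. The function
$$S\rho=L\rho-\sum_{j<k,\ v\in V}(J_{j,v}\rho)\,b_j(\cdot-v)$$
lies in $H^k$, and the chain rule gives
$$\|S\rho\|\le\|L\|_{L^2}\,s^{-k}\|\rho\|+C_k\|\rho\|_{C^{k-1}}.$$
Choose $k$, and then a projection $\Pi$ onto finitely many Fourier modes, so that $\|S(1-\Pi)\|\le r/2$. Put $A=QS(1-\Pi)$. Then $M\rho=A\rho+\sum_a(J_a\rho)\,Qu_a$, with a finite sum. Each $J_a$ is a jump or a Fourier coefficient, and each $u_a$ is some $b_j(\cdot-v)$ or a fixed element of $H^k$.

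For $|z|<2/r$ it follows that $\det(1-zM)=\det(1-zA)F_\sigma(z)$, where
$$F_\sigma(z)=\det\Big(\delta_{ab}-\sum_{n\ge0}z^{n+1}J_aA^nQu_b\Big).\tag{2}$$
The factor $\det(1-zA)$ has no zeros there. Since $F_\sigma(0)=1$ and $|F_\sigma|\le\sigma^{-C}$ on $|z|\le3/(2r)$, Jensen's formula gives (a).

Now let $r>r_*$. We show that $|J_aA^nQu_b|\le Cr^n$ uniformly in $\sigma$, and that each of these numbers has a limit independent of the noise. Part (b) then follows from Hurwitz's theorem in $|z|<1/r$. For $u_b\in H^k$ both claims are clear, because $Q\to1$ strongly.

Let $u_b=b_j(\cdot-v)$, and put $x_n=f^nv$, $\Lambda_n=|(f^n)'(v)|$ and $\delta_n=\delta e^{-\eta n}$. Given $\eta$, take $\delta$ so small that each arc $I_n=\{|x-x_n|\le\delta_n\}$ misses $\mathcal C$ and $f$ is injective on it. Take cutoffs $0\le\chi_n\le1$ supported in $I_n$, equal to $1$ on its middle half, with $\chi_n^{(i)}=O(\delta_n^{-i})$. Define $e_0=Qu_b$ and $e_{n+1}=QL(\chi_ne_n)$. Then
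$$e_n(y)=\mathbf E\Big[e_0(Y_0)\prod_{m<n}\frac{\chi_m(Y_m)}{|f'(Y_m)|}\Big].\tag{3}$$
Here $Y_n=y$, and $Y_m\in I_m$ solves $f(Y_m)+\xi_{m+1}=Y_{m+1}$. The integrand is zero when there is no solution.

Since $\sum\delta_m<\infty$, the product $\prod_{i=m}^{n-1}|f'(Y_i)|$ is comparable to $\Lambda_n/\Lambda_m$. Hence $\|e_n\|_\infty\le C/\Lambda_n$, and
$$|y-x_n|\le C\Lambda_n(\sigma+|Y_0-v|)(1+Z),\qquad Z=\sum_{m\ge1}s^{-m}|\xi_m|/\sigma.$$
By (1), each moment of $Z$ is bounded uniformly in $\sigma$, and $|e_0^{(h)}(x)|\le C(\sigma+|x-v|)^{-h}$.

Differentiating the integrand of (3) at most $k$ times produces $O((n+1)^k)$ terms. Each is bounded by $C\delta_n^{-k}\Lambda_n^{-1-h}|e_0^{(h)}(Y_0)|$ for some $h\le k$. For $|y-x_n|\ge\delta_n/2$ this is at most $C\delta_n^{-2k}\Lambda_n^{-1}(1+Z)^k$. Thus, if $\eta$ is small,
$$\|e_n\|_\infty+\|(1-\chi_n)e_n\|_{C^k}\le C(n+1)^k\delta_n^{-3k}\Lambda_n^{-1}\le C'r^n.$$
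In particular $|J_ae_n|\le Cr^n$, and $g_n=S((1-\chi_n)e_n-\Pi e_n)$ has norm at most $Cr^n$. From $Ae_n=e_{n+1}+Qg_n$ we get
$$A^ne_0=e_n+\sum_{m<n}A^{n-1-m}Qg_m,$$
which gives the required bound. Finally, by (1) and induction, each $e_n$ tends to its noiseless counterpart in $L^1$, and with all derivatives locally uniformly away from $x_n$. So $J_ae_n$ and the $g_m$ have limits independent of the noise. ∎

## 3. Examples

In the coordinate $y=x+\alpha$, where $\alpha=1/4+\epsilon$, the maps of [1] become
$$f(y)=\alpha+2|y|\pmod 1.\tag{4}$$
We take $0<\alpha<1/2$. Here $\mathcal C=\{0,1/2\}$ and $V=\{\alpha\}$, and Lebesgue measure is invariant. Let $\kappa=\operatorname{sign}f'$, with $\kappa=0$ on $\mathcal C$, and let $y_n=f^n(\alpha)$.

We have $y_n=a_n\alpha \bmod 1$, where $a_0=1$, $a_1=3$ and $a_{n+1}=1\pm2a_n$. The sign is $\kappa(y_n)$, or arbitrary on $\mathcal C$. From $n=1$ on, $|a_n|-1$ at least doubles at each step, so
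$$2^n\le|a_n|<2^{n+1}.\tag{5}$$
The orbit is therefore finite exactly for rational $\alpha$. We call $\alpha$ *periodic* if its orbit meets $\mathcal C$, that is, if a turning point is periodic.

Start the noisy orbit at $X_0=\alpha+\xi_0$ and define
$$\theta_n(\sigma)=\mathbf E[\kappa(X_0)\cdots\kappa(X_{n-1})],\qquad K_\sigma(t)=\sum_{n\ge0}\theta_n(\sigma)t^n,\qquad d_\sigma(z)=\frac{\det(1-zM)}{1-z}.$$
Without noise we write $\theta_n=\kappa(y_0)\cdots\kappa(y_{n-1})$, and $K_0$ is the kneading series of Milnor and Thurston [12]. The next identity comes from differentiating the transfer operator and splitting off a finite-rank term, as in [9,13,14]. Put $R_j=2^{2j+1}$.

**Proposition 2.** *For $|z|<2$,*
$$d_\sigma(z)=K_\sigma(z/2)\,d_\sigma(z/4)=\prod_{j\ge0}K_\sigma(z/R_j).\tag{6}$$

*Proof.* Let $L_-\rho=L(\kappa\rho)$. For $0<u<1$, the values of $L\rho$ and $L_-\rho$ at $\alpha+u$ are $\frac12[\rho(u/2)\pm\rho(-u/2)]$ respectively. For Lipschitz $\rho$, the function $L_-\rho$ is continuous and vanishes at $\alpha$. The jump of $L\rho$ at $\alpha$ is fixed by $\int(L\rho)'=0$. Thus
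$$(L_-\rho)'=\tfrac12L\rho',\qquad (L\rho)'=\tfrac12B\rho',\qquad B\mu=L_-\mu-\delta_\alpha\!\int\! L_-\mu.\tag{7}$$
Differentiation identifies smooth functions modulo constants with smooth mean-zero functions. Also $L_-1=0$, and the range of $B$ has mean zero. With $M_-=QL_-$, comparison of eigenvalues gives
$$\det(1-tM_-)=d_\sigma(t/2),\qquad \det(1-tQB)=d_\sigma(2t).$$
The operators $M_-$ and $QB$ differ by rank one, so
$$\frac{d_\sigma(2t)}{d_\sigma(t/2)}=1+t\int M_-(1-tM_-)^{-1}Q\delta_\alpha=K_\sigma(t).$$
Iterating gives the product. ∎

The second identity in (7) holds for all $\rho\in BV$, with $L_-\mu=f_*(\kappa\mu)$ on measures. By the same rank-one calculation, $1-tB$ is invertible for $|t|<1$ exactly when $K_0(t)\ne0$. Apart from the trivial eigenvalue $1$, the eigenvalues on $BV$ outside the essential disc are thus the numbers $1/(2t)$ with $K_0(t)=0$ and $|t|<1$.

Put $d_0(z)=\prod_jK_0(z/R_j)$. For periodic $\alpha$, $K_0$ is a polynomial and $d_0$ is entire.

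**Theorem 3.** *(a) If $\alpha$ is not periodic, then $d_\sigma\to d_0$ locally uniformly in $|z|<2$.*

*(b) If $\alpha$ is periodic and $p_\sigma$ is even, then $d_\sigma=d_0+O(e^{-c/\sigma^2})$ on every compact subset of $\mathbb C$. The whole nonzero spectrum of $M$ converges, with multiplicities, to*
$$\{1\}\cup\Big\{\frac{4^{-j}}{2t}:\ K_0(t)=0,\ j\ge0\Big\}.$$

*Proof.* In (a), $|\theta_n(\sigma)|\le1$ and $\theta_n(\sigma)\to\theta_n$ for each $n$, so (6) applies.

For (b), let $y_q$ be the first point of the orbit in $\mathcal C$. Suppose first that the noise is supported in a small enough fixed neighbourhood of $0$. Then $\kappa(X_n)=\kappa(y_n)$ for $n<q$, and $X_q-y_q$ is a fixed linear combination of $\xi_0,\dots,\xi_q$. The density of $X_q$ is symmetric about $y_q\in\{0,1/2\}$, hence even. Since $L_-$ annihilates even functions, $M_-^{q+1}Q\delta_\alpha=0$. Therefore $K_\sigma=K_0$ and $d_\sigma=d_0$ exactly.

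In general, multiply $p_\sigma$ by a fixed even cutoff and renormalize. The trace norm of $Q$ is the sum of the moduli of the Fourier coefficients of $p_\sigma$. By (1), $M$ has trace norm $O(1/\sigma)$, and the cutoff changes it by $O(e^{-c/\sigma^2})$ in that norm. The claim follows from the inequality [15, Theorem 3.4]
$$|\det(1+X)-\det(1+Y)|\le\|X-Y\|_{\rm tr}\,e^{1+\|X\|_{\rm tr}+\|Y\|_{\rm tr}}.\qquad∎$$

Both numerical examples of [1] are periodic, so the stability theorem of [4] does not cover them.

- For $\epsilon=1/20$ the orbit is $\frac3{10},\frac9{10},\frac12$, and $K_0=1+t-t^2$. The limit spectrum consists of $1$ and the numbers $4^{-j}(-1\pm\sqrt5)/4$.
- For $\epsilon=1/84$ the orbit is $\frac{11}{42},\frac{33}{42},\frac{29}{42},\frac{37}{42},\frac12$, and $K_0=1+t-t^2+t^3-t^4$.

On measures carried by the orbit and $\mathcal C$, the operator $L_-$ is nilpotent, so there $\det(1-tB)=K_0(t)$. Hence $1$ and the terms with $j=0$ are exactly the nonzero eigenvalues of the Markov transition matrix. All of them are limits of noisy eigenvalues, including those questioned in [1]. For trigonometric noise the error is $O(e^{-cN})$.

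If the noise is not even, the signs away from the returns to $\mathcal C$ are still asymptotically deterministic. Every limit point of $K_\sigma$ is then $K_0(t)$ times a power series in $t^{q+1}$ with bounded coefficients. So the deterministic eigenvalues outside the essential disc persist for every noise, as conjectured in [1].

Additional eigenvalues can appear, however. Blank and Keller [4] found such trapping at periodic turning points for other maps and perturbations. It also occurs within the class of decomposable zero-mean noises of [1].

**Proposition 4.** *For $\epsilon=1/20$ there is a zero-mean noise satisfying (1), whose densities are trigonometric polynomials, for which an eigenvalue of $M$ converges to a point of $(0.59,\,0.63)$.*

*Proof.* Add to the trigonometric noise an independent shift, equal to $b\sigma$ with probability $0.99$ and to $-99b\sigma$ otherwise. Then $\xi/(b\sigma)$ converges in law to a mixture $\zeta$ of two Gaussians. For a large fixed $b$ we have $\mathbf P(|\zeta-1|>0.1)\le0.011$ and $\mathbf E|\zeta|\le2$.

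The variables $(X_{3n-1}-\frac12)/(b\sigma)$ converge jointly in law to $W_n$, where $W_0=0$ and $W_n=8|W_{n-1}|+\eta_n$. Here the $\eta_n$ are independent copies of $-4\zeta_0-2\zeta_1+\zeta_2$. Thus
$$K_\sigma(t)\to(1+t-t^2)\sum_{n\ge0}m_nt^{3n},\qquad m_n=\mathbf E\prod_{i=1}^n\operatorname{sign}W_i.$$
The event that $\eta_1\le-4$ and $\eta_n\ge-4^n$ for all $n\ge2$ fails with probability at most $4\cdot0.033+14\sum_{n\ge5}4^{-n}<1/6$. On this event $W_1<0$, and $W_n\ge4^n$ for $n\ge2$. Hence $-1\le m_n\le-2/3$ for $n\ge1$, and $\sum m_nw^n$ has a zero $w\in[1/2,3/5]$. By (6) and Hurwitz's theorem, $1/(2w^{1/3})$ is a limit of eigenvalues. ∎

We now turn to non-periodic parameters, for which the noise need not be even. Let $\mu_\sigma=\ell^{-1}\sum\delta_\lambda$, summed over the nonzero eigenvalues, and let $\omega_j$ be the uniform probability measure on $|\lambda|=1/R_j$. Measures converge against continuous functions with compact support in the stated region.

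**Theorem 5.** *(a) If $\alpha$ is not periodic, then $\limsup_{\sigma\to0}\mu_\sigma(O)>0$ for every neighbourhood $O$ of the circle $|\lambda|=1/2$.*

*(b) If $\alpha$ is slowly recurrent, in particular if it is rational and not periodic, then $\mu_\sigma\to\omega_0$ in $|\lambda|>1/8$.*

*(c) For almost every $\alpha$ and every noise satisfying (1),*
$$\mu_\sigma\to\sum_{j\ge0}\omega_j\qquad\text{in }\mathbb C\setminus\{0\}.$$
*Moreover, there are constants $C_j$ such that, for each $r$ with $2^{-2j-3}<r<2^{-2j-1}$,*
$$n_\sigma(r)=(j+1)\log_2(1/\sigma)+O\big((\log\log(1/\sigma))^{C_j}\big).$$

A Markov partition therefore does not guarantee a discrete limit. For $\epsilon=0$ the orbit is $\frac14,\frac34,\frac34,\dots$, and asymptotically $\frac12\log_2N$ eigenvalues equidistribute on $|\lambda|=1/2$.

The first circle is an analogue of the Jentzsch–Szegő theorem on zeros of partial sums, with the noise truncating the kneading series after about $\ell$ terms. The further circles cannot be read off from (6), because poles of the continuation of $K_\sigma(z/2)$ may cancel zeros of $d_\sigma(z/4)$. To reach them we need a property of typical orbits. Put
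$$h_m(y)=b_{2m}(-y)-b_{2m}(\tfrac12-y),\qquad \mathcal E_j=\operatorname{span}_{\mathbb C}(h_0,\dots,h_j),$$
and set $h_m=0$ for $m<0$. For $m\ge0$ the function $h_m$ is odd, and on $(0,1/2)$ it is a polynomial of degree $2m$ symmetric about $1/4$. In particular $h_0=-\kappa/2$.

**Lemma 6.** *For almost every $\alpha$, $\operatorname{dist}(y_n,\mathcal C)\ge n^{-3}$ for all large $n$, and for each $j$ there is $c>0$ with the following property. If $m$ is large, $\ln m\le q\le m^{1/6}$ and $\varphi_0,\dots,\varphi_q\in\mathcal E_j$, then for some $n\in[m,m+q^5]$*
$$\Big|\sum_{l=0}^q\theta_{n+l}\,\varphi_l(y_{n+l})\Big|\ge c\max_l\|\varphi_l\|_\infty.\tag{8}$$

*Proof.* Normalize $\max_l\|\varphi_l\|_\infty=1$. Put $U\varphi=\kappa\cdot(\varphi\circ f)$ and $\Phi=\sum_lU^l\varphi_l$. The left side of (8) is $|\Phi(y_n)|$.

*Step 1: $\|\Phi\|_2\ge c_1>0$, uniformly in $q$.* Let $\mathcal P$ consist of the functions $\psi$ for which $\psi(\alpha+u)$ is a polynomial in $u\in(0,1)$ symmetric about $1/2$. They are Lipschitz on $\mathbb T$, and $L_-$ maps $\mathcal E_j$ injectively into $\mathcal P$.

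For $\psi\in\mathcal P$ and $|t|\le1$ put $H_t\psi=\sum_{n\ge0}t^nL_-^n\psi$. By (7), $(L_-^n\psi)'=2^{-n}L^n\psi'$, and $L$ does not increase variation. Also $L_-^n\psi(\alpha)=0$ for $n\ge1$. So the series converges uniformly, and its derivative converges in $BV$.

We claim that $H_t\psi$ is odd only if $\psi=0$. For constant $\psi$ this holds because $H_t\psi=\psi$. In general, the absolutely continuous part of the measure $(H_t\psi)''$ is $H_{t/4}\psi_2$, where $\psi_2\in\mathcal P$ is the pointwise second derivative of $\psi$. If $H_t\psi$ is odd, so is this part. Induction on the degree gives $\psi_2=0$. By symmetry $\psi$ is then constant, which proves the claim.

Let $E$ be the projection onto even functions. By compactness, $\|EH_tL_-\varphi\|_2\ge c_1\|\varphi\|_\infty$ for $|t|=1$ and $\varphi\in\mathcal E_j$. The operator $U$ is an isometry of $L^2$ onto the odd functions, with adjoint $L_-$. Hence $\|E\rho\|_2^2=\|\rho\|_2^2-\|L_-\rho\|_2^2$, and
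$$\sum_{n\ge0}t^nEL_-^n\Phi=t\,EH_tL_-\sum_lt^l\varphi_l.$$
Telescoping and Parseval's identity on $|t|=1$ give $\|\Phi\|_2^2\ge\sum_n\|EL_-^n\Phi\|_2^2\ge c_1^2$.

*Step 2: mixing.* A zero of $K_0$ in $|t|\le1/2$ forces $\theta_nt^n=-2^{-n}$ for all $n\ge1$. Then $\kappa(y_n)$ is constant for $n\ge1$. So $(a_n)$ is one of two fixed sequences of distinct integers, and $a_n\alpha$ stays in a half circle. By Weyl's metric equidistribution theorem, such $\alpha$ form a null set. For all other $\alpha$ the spectral radius of $B$ is less than $2$, and (7) gives
$$\Big\|L^n\rho-\int\rho\Big\|_\infty\le C\gamma^n\operatorname{Var}\rho,\qquad\gamma<1.$$

*Step 3: most starting points satisfy the bound.* We have $\|\Phi\|_\infty\le q+1$ and $\operatorname{Var}|\Phi|^2\le C4^q$. Hence $L^{n_0}|\Phi|^2\ge c_1^2/2$ for some $n_0=O(q)$.

For uniformly distributed $y$, the value of this function at $f^{n+n_0}y$ is the conditional expectation of $|\Phi(f^ny)|^2$ given $f^{n+n_0}y$. The conditional probability of $|\Phi(f^ny)|>c_1/2$ is therefore at least $c_1^2/(4(q+1)^2)$. Conditioning successively at multiples of $n_0$, we obtain
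$$\mathbf P\big(|\Phi(f^ny)|\le c_1/2\text{ for all }n\le q^5\big)\le e^{-c_2q^2}.$$
The normalized functions $\Phi$ admit a $(c_1/4)$-net of size $q^{O(q)}$ in the uniform norm.

For $c\in\{1/2,1/3,\dots\}$, let $Z_{\alpha,q}$ be the set of $y$ for which some normalized $\Phi$ satisfies $|\Phi(f^ny)|\le2c$ for all $n\le q^5$. Let $\Omega_c$ be the set of $\alpha$ such that $|Z_{\alpha,q}|\le e^{-cq^2}$ for all $q\ge1/c$. By a union bound over the net, almost every $\alpha$ lies in some $\Omega_c$.

*Step 4: from starting points to parameters.* Cut $(0,1/2)$ at the parameters for which one of $y_0,\dots,y_{m-1}$ lies in $\mathcal C$. By (5), the number $N_m$ of intervals satisfies $N_{m+1}\le2N_m+2^{m+1}$, so $N_m\le(m+1)2^m$. Subdivide them into at most $(m+2)2^m$ intervals $I$ of length at most $2^{-m-1}$. On each, $\alpha\mapsto y_m$ is injective and affine, with slope at least $2^m$ in modulus. So for any sets $Z_I\subset\mathbb T$,
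$$\sum_I|\{\alpha\in I:y_m\in Z_I\}|\le(m+2)\max_I|Z_I|.\tag{9}$$
Taking for $Z_I$ the $m^{-3}$-neighbourhood of $\mathcal C$, the Borel–Cantelli lemma gives the first assertion.

Next choose $\alpha_I\in I\cap\Omega_c$ whenever this set is nonempty, and put $Z_I=\bigcup_{q\ge\ln m}Z_{\alpha_I,q}$. The bound (9) is again summable. So for almost every $\alpha\in\Omega_c$ and all large $m$ we have $y_m\notin Z_I$, where $I\ni\alpha$.

The orbits of $y_m$ for the parameters $\alpha$ and $\alpha_I$ differ by at most $2^{i-m}$ after $i$ steps. For $i\le q^5+q$ they lie in the same half circles, by the first assertion. Since the $\varphi_l$ are uniformly Lipschitz there, the corresponding values of $\Phi$ differ by $o(1)$. This proves (8). ∎

*Proof of Theorem 5.* We use the following fact [16, Theorem 4.1.9]. Let $u_n$ be subharmonic on a domain, locally uniformly bounded above, and not tending to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $u$, and along it $\limsup\max_Ku_n\le\max_Ku$ for every compact $K$. Recall also that the Laplacian of $\ln|d_\sigma|$ is $2\pi$ times the counting measure of its zeros.

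*Step 1: a finite determinant.* Work on mean-zero functions in $H^{2k}$. The odd derivatives of $L\rho$ do not jump, and the derivative of order $2i$ jumps at $\alpha$ by
$$J_i\rho=4^{-i}\big(\rho^{(2i)}(0)-\rho^{(2i)}(\tfrac12)\big).$$
Subtract these jumps as in Section 2. Then $(S\rho)^{(2k)}=4^{-k}L\rho^{(2k)}$. So $A=QS$ has norm at most $4^{-k}$, and it is conjugate to $4^{-k}M$ on mean-zero functions in $L^2$. With $u_j=b_{2j}(\cdot-\alpha)$, we obtain for $|z|<4^k$
$$d_\sigma(z)=d_\sigma(z/4^k)\det G(z),\qquad G_{ij}(z)=\delta_{ij}-\sum_{n\ge0}z^{n+1}J_iA^nQu_j,\tag{10}$$
where $0\le i,j<k$. By (6) and $|\theta_n(\sigma)|\le1$, the factor $d_\sigma(z/4^k)$ is locally bounded away from $0$ and $\infty$, uniformly in $\sigma$. In particular $\ell^{-1}\ln|d_\sigma|$ is locally bounded above on $\mathbb C$. It vanishes at $0$, so it is precompact in $L^1_{\rm loc}$. By Theorem 3(a), all its limit points vanish on $|z|<2$.

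*Step 2: proof of (a).* There are arbitrarily large $q$ such that $\operatorname{dist}(y_n,\mathcal C)\ge1/(4q)$ whenever $2^{n+1}\le q$. For rational $\alpha$ this is clear. For irrational $\alpha$, use (5) and let $q$ be a continued fraction denominator of $2\alpha$.

Take $\sigma=q^{-3}$ and $n=\lfloor\log_2q\rfloor-1=\ell/3+O(1)$. Then $\mathbf E\max_{m\le n}|X_m-y_m|=O(q^{-2})$, so $|\theta_n(\sigma)|\to1$. The function $K_\sigma(z/2)=d_\sigma(z)/d_\sigma(z/4)$ is holomorphic in $|z|<4$, and Cauchy's estimate gives
$$\max_{|z|=R}|d_\sigma|\ge c_R(R/2)^n,\qquad 2<R<4.$$
A limit point of $\ell^{-1}\ln|d_\sigma|$ along this sequence thus vanishes on $|z|<2$ but on no larger concentric disc. It cannot be harmonic on such a disc, so its Laplacian charges every neighbourhood of $|z|=2$. This proves (a).

*Step 3: the entries of $G$.* From now on $\alpha$ is slowly recurrent. Put
$$\Delta=\min_{n\le\ell}\operatorname{dist}(y_n,\mathcal C),\qquad g=\lceil\log_2(\ell^2/\Delta)\rceil=o(\ell),\qquad \tau=\lfloor\ell\rfloor-g.$$
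We claim that $\gamma_{ij}(n)=R_j^nJ_iA^nQu_j$ satisfies
$$\begin{aligned}\gamma_{ij}(n)&=4^{-i}\theta_nh_{j-i}(y_n)+O(2^{n-\tau}),&&n\le\tau,\\ |\gamma_{ij}(n)|&\le C4^{kg}(R_j/4^k)^{n-\tau},&&n\ge\tau.\end{aligned}\tag{11}$$
Cutting the noise off smoothly at radius $\sigma\ell$ and renormalizing changes $A^nQu_j$ by $O((n+1)4^{-kn}e^{-c\ell^2})$. This is negligible in (11), so we may assume $|\xi|\le\sigma\ell$.

For $n\le\tau$, the density $\nu_n$ of $X_n$ is then supported at distance less than $2^{n-\tau}\Delta$ from $y_n$, and so within one open half circle. Consequently $L\nu_n^{(m)}=(2\kappa(y_n))^m(L\nu_n)^{(m)}$. Since $(b_{2j}*\nu_n)^{(2k)}=\nu_n^{(2k-2j-1)}$, induction gives
$$A^nQu_j=\theta_nR_j^{-n}\,b_{2j}*\nu_n,\qquad n\le\tau.$$
The first line of (11) follows from $J_i(b_{2j}*\nu_n)=4^{-i}\mathbf E\,h_{j-i}(X_n)$. The density $\nu_\tau$ is that of $\pm2^\tau\xi_0$ convolved with a probability measure. Hence $\|b_{2j}*\nu_\tau\|\le C(\sigma2^\tau)^{-2k}\le C'4^{kg}$, and the second line follows from $\|A\|\le4^{-k}$.

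Summing (11) gives, locally uniformly in $|z|<4^k$,
$$|G_{ij}(z)|\le2^{O(g)}\max(1,|z|/R_j)^\tau.\tag{12}$$
Since $k$ is arbitrary, we have locally uniformly on $\mathbb C$
$$\ln|d_\sigma|\le\tau W+O(g),\qquad W(z)=\sum_{j\ge0}\ln^+(|z|/R_j).$$

*Step 4: a lower bound on one circle suffices.* Suppose that $g\le P=o(\ell)$ and that, for one $R\in(R_j,R_{j+1})$,
$$\max_{|z|=R}\ln|d_\sigma|\ge\tau W(R)-O(P).\tag{13}$$
In the annulus $R_j<|z|<R_{j+1}$ the function $W$ is harmonic. So $(\ln|d_\sigma|-\tau W)/P$ is subharmonic there, and precompact in $L^1_{\rm loc}$. Its means over the circles $|z|=R$ are convex in $\ln R$ and bounded in $L^1_{\rm loc}$. Their values and slopes are therefore locally bounded.

The bound on the values gives (13) for every $R\in(R_j,R_{j+1})$. By Jensen's formula, the bound on the slopes gives
$$n_\sigma(1/R)=(j+1)\ell+O(P).$$
If (13) holds for the indices $0,\dots,j$, then $\ell^{-1}\ln|d_\sigma|\to W$ in $L^1_{\rm loc}$ on $|z|<R_{j+1}$. Taking Laplacians gives $\mu_\sigma\to\omega_0+\dots+\omega_j$ in $|\lambda|>1/R_{j+1}$.

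For $j=0$ take $k=1$. By (11), $|\gamma_{00}(\tau-g)|\to1/2$. Cauchy's estimate on $|z|=3$ gives (13) with $P=g$, which proves (b).

*Step 5: the remaining circles.* Let $\alpha$ be irrational and satisfy Lemma 6, so that $g=O(\ln\ell)$. Assume (13) for the index $j-1$, with $P=(\ln\ell)^a$ and $a\ge2$. We prove it for $j$, with $P^{10}$ in place of $P$.

Take $k=j+1$ and $w=z/R_j$, and expand $\det G$ along its last column:
$$\widehat F(w):=\det G(z)\prod_{i<j}(z/R_i)^{-\tau}=\sum_{i\le j}D_i(w)\,G_{ij}(z).$$
By (12), the normalized cofactors $D_i$ are holomorphic and of size at most $\ell^{O(1)}$ on $1/2\le|w|\le3/2$. Their Laurent coefficients thus satisfy $|D_{i,l}|\le\ell^{O(1)}(2/3)^{|l|}$.

On $|w|=2/3$ the induction hypothesis gives $\max|\widehat F|\ge e^{-O(P)}$, while $|G_{ij}|\le\ell^{O(1)}$. So some $|D_i|$ reaches $e^{-O(P)}$ on this circle. By the three-circles theorem with radii $1/2$, $2/3$ and $1$, the same holds on $|w|=1$. With $q=\lceil P^2\rceil$, it follows that some $|D_{i,l}|$ with $|l|\le q$ is at least $e^{-O(P)}$.

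Define
$$\varphi_l=\sum_{i\le j}4^{-i}D_{i,q-l}\,h_{j-i},\qquad 0\le l\le2q.$$
Since $h_0,\dots,h_j$ are linearly independent, $\max_l\|\varphi_l\|_\infty\ge e^{-O(P)}$. By (11), for $\tau/2\le n\le\tau-3q$ the coefficient of $w^{n+q+1}$ in $\widehat F$ equals
$$-R_j\sum_{l=0}^{2q}\theta_{n+l}\,\varphi_l(y_{n+l})+O\big(\ell^{O(1)}(2/3)^q\big).$$
Apply Lemma 6 with length $2q$ and $m=\tau-3q-(2q)^5$. For some $n=\tau-O(P^{10})$ the sum has modulus at least $e^{-O(P)}$, which dominates the error term. Cauchy's estimate now gives
$$\max_{|w|=3/2}|\widehat F|\ge(3/2)^\tau e^{-O(P^{10})}.$$
By (10), this is (13) for the index $j$. Step 4 completes the proof of (c). ∎

## 4. Conclusions

For piecewise smooth expanding maps with slowly recurrent singular orbits, weak noise selects a discrete spectrum in $|\lambda|>r_*$, whatever its shape. This region can reach inside the essential disc on $BV$. Theorem 5 shows that neither the radius $r_*$ nor the logarithmic bound of Theorem 1 can be improved in general.

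For the maps of [1] with even noise, the behaviour inside the disc is decided by the periodicity of a turning point. If one is periodic, every eigenvalue has an explicit limit. Otherwise the number of eigenvalues near $|\lambda|=1/2$ is unbounded, and for almost every parameter they fill infinitely many circles.

We have proved the existence of these circles only for the family (4), and beyond the first circle only for almost every parameter. It remains open whether the same counting law holds for typical nonlinear maps, with $\ln2$ replaced by the Lyapunov exponent.
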